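\documentclass[aps,11pt,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Op}{\langle\mathcal{O}\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact phase boundary and quantum critical behavior of Gauss-Bonnet holographic superconductors with string cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the $d$-dimensional Gauss-Bonnet holographic superconductor with a string cloud is determined without trial functions. In the probe limit, the critical temperature is proved to be positive if and only if $(d-3)^2\rho^2/a^2>1/4+2m^2/[(d-1)(d-2)]$, where $\rho$ is the charge density, $a$ the string cloud density and $m$ the scalar mass. This holds for a range of Gauss-Bonnet couplings that contains the whole causal window. Sharp conditions are given for the critical temperature to decrease with the cloud density and with the coupling, and its essential singularity at the threshold is derived together with the prefactor. Near the threshold, the nonlinear condensed phase is shown to converge to a universal scaling solution in AdS$_2$. Although the condensate is exponentially small there, the zero-temperature horizon charge jumps by a finite amount. It drops to zero if and only if $m^2\leq0$.
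\end{abstract}

\maketitle

\section{Introduction}

Through the AdS/CFT correspondence \cite{Maldacena}, classical gravity gives access to field theories at strong coupling. One of its best-known applications is the holographic superconductor, in which a charged scalar condenses outside a black brane below a critical temperature $T_c$ \cite{Gubser,HHH1,HHH2}. This temperature is usually found numerically, or estimated by inserting a trial function into a Sturm-Liouville quotient \cite{Siopsis}.

The Gauss-Bonnet term is the standard way to include curvature corrections in this setting. Gregory, Kanno and Soda found that it suppresses the condensation \cite{GKS}. Barclay et al.\ observed numerically, for a five-dimensional example at fixed operator dimension, that this trend reverses close to the Chern-Simons coupling \cite{BGKS}. Bounds on the zero-temperature critical couplings were given in Ref.~\cite{Barclay}.

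Nam \cite{Nam} added to the model a cloud of strings \cite{Letelier} of density $a$. He estimated $T_c$ with a one-parameter trial function and found that it exists only for $\rho/(a\lambda_{\min})>2/[(d-1)(d-2)]$. This condition is implicit, because the variational eigenvalue $\lambda_{\min}$ depends on the background. He also concluded that a dense cloud removes the transition and that the Gauss-Bonnet term always lowers $T_c$.

At zero temperature this brane has an AdS$_2$ throat. Violation of the Breitenlohner-Freedman (BF) bound of such a throat is a known sufficient condition for instability \cite{HHH2,Denef}. It has been used for axion branes, whose metric agrees with ours in $d=4$ \cite{Andrade,Kim}. It is not necessary in general, since an unstable mode can live outside the throat \cite{ILM}. When it does control the transition, matching arguments predict Berezinskii-Kosterlitz-Thouless (BKT) scaling \cite{Kaplan,Jensen,ILMS,ILM}. Concerning the nonlinear phase, Yu recently proved that a nodeless probe condensate is unique and minimizes the free energy, and found an exact solution at a tuned quartic coupling \cite{Yu}.

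In this paper we replace the variational estimates by exact statements. Sect.~\ref{model} sets up the model. In Sect.~\ref{Tc} we obtain the region where $T_c>0$ in closed form, Eq.~(\ref{main}). We then show that each of the two conclusions of Ref.~\cite{Nam} just mentioned holds only above a sharp bound on the scalar mass, and we derive the asymptotic formula (\ref{BKT}) for $T_c$. In Sect.~\ref{cond} we turn to the nonlinear equations and prove the scaling law (\ref{scaling}) for the condensate and the jump (\ref{jump}) of the horizon charge.

\section{\label{model}Holographic dual model}

We use the action of Ref.~\cite{Nam} with unit AdS radius,
\begin{equation}
\mathcal S=\frac12\int d^dx\sqrt{-g}\Big[\mathcal R+(d-1)(d-2)+\alpha\mathcal L_{GB}-\frac{F^2}{4}-|(\nabla-iqA)\psi|^2-m^2|\psi|^2\Big]+\mathcal S_{\rm cloud},
\end{equation}
where the cloud has ${T^t}_t={T^r}_r=-a/r^{d-2}$ with $a>0$. Except in Sect.~\ref{back}, the matter fields are probes and $q$ is scaled to one. We write
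\begin{equation}
n=d-1\geq3,\quad K=\frac{n(n-1)}2,\quad M=\frac{m^2}{K},\quad Q=(n-2)\rho,\quad E=\frac Qa ,
\end{equation}
and take $\rho\geq0$. The coupling $\ta=(d-3)(d-4)\alpha$ vanishes for $d=4$. For $d\geq5$ we allow
\begin{equation}
-\frac{5n-9}{6n}\leq\ta\leq\frac14 .\label{range}
\end{equation}
This contains the causal window of the theory without the cloud, whose lower end is $-(3n+2)(n-2)/[4(n+2)^2]$ \cite{Buchel,Camanho}.

\subsection{Black brane with string cloud}

The metric is $ds^2=-fdt^2+dr^2/f+r^2d\vec x^{\,2}$. With $z=r_+/r$, the solution of Ref.~\cite{Nam} is $f=r^2g$, where $g-\ta g^2=h$ and
\begin{equation}
g=\frac{2h}{1+\sqrt{1-4\ta h}},\qquad h=1-z^n-n\tau z^{n-1}(1-z),\qquad T=\frac{nr_+}{4\pi}(1-\tau).\label{brane}
\end{equation}
Here $\tau=(r_0/r_+)^{n-1}$, and $r_0=(a/K)^{1/(n-1)}$ is the extremal radius. At fixed $a$, the temperature rises from $0$ to $\infty$ as $\tau$ falls from $1$ to $0$. At the boundary $g$ tends to $g_\infty=2/(1+\sqrt{1-4\ta})$, and $g_\infty>1/2$ in the range (\ref{range}).

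\subsection{Matter fields and the stability problem}

For $A=\phi(r)dt$ and real $\psi(r)$, the field equations are
\begin{equation}
(p\psi')'+r^{n-1}\Big(\frac{\phi^2}{f}-m^2\Big)\psi=0,\qquad (r^{n-1}\phi')'=\frac{2r^{n-1}\psi^2\phi}{f},\qquad p=r^{n-1}f .\label{eom}
\end{equation}
At the horizon $\psi$ is regular and $\phi=0$. At infinity $\phi\to\mu$, $r^{n-1}\phi'\to Q$ and $r^\Delta\psi\to\Op$, where $m^2=\Delta(\Delta-n)g_\infty$ and $\Delta>n/2$.

The normal state is $\psi=0$, $\phi_N=\lambda r_+\xi$, with $\xi=(1-z^{n-2})/(n-2)$ and $\lambda=Q/r_+^{n-1}=KE\tau$. Its stability is governed by the quadratic form
\begin{equation}
I=N-\lambda^2P,\qquad N=\int_0^1\frac{z^2g\psi_z^2+m^2\psi^2}{z^{n+1}}dz,\qquad P=\int_0^1\frac{\xi^2\psi^2}{z^{n-1}g}dz .\label{form}
\end{equation}
For $T>0$ its domain $X$ is the completion, in the norm $\|\psi\|^2=\int z^{1-n}(1-z)\psi_z^2dz$, of the smooth functions vanishing near $z=0$. The space $X$ embeds compactly in $L^2(z^{1-n}dz)$, and $\Delta>n/2$ makes $I$ coercive up to a compact term. Hence
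\[
\Lambda(T)=\min_{\psi}\; I[\psi]\Big/\int_0^1 z^{1-n}\psi^2dz
\]
is a simple eigenvalue with a nodeless eigenfunction, and it is continuous in $T$. Raising $T$ increases $g$ and does not increase $\lambda$, so $\Lambda$ is strictly increasing.

At high temperature $\Lambda>0$. Indeed, at $\tau=0$ put $\delta=\sqrt{1-4\ta}$. Then $\sqrt{1-4\ta h}\leq\delta+z^{n/2}$, which gives $g\geq g_\infty(1-z^{n/2})$. The form $\int z^{-n-1}[z^2(1-z^{n/2})\psi_z^2-n^2\psi^2/4]dz$ is nonnegative, because $z^{n/2}$ is a positive solution of its Euler equation. Since $m^2>-g_\infty n^2/4$, the form $N$ is coercive at $\tau=0$, and so is $I$ for small $\tau$.

The normal state is therefore unstable exactly for $T<T_c$, where $T_c$ is the unique zero of $\Lambda$. We set $T_c=0$ if $\Lambda$ has no zero. We shall also use Jacobi's criterion. Let $\eta$ solve the scalar equation with $\phi=\phi_N$ and $r^\Delta\eta\to1$. Then $T<T_c$ if and only if $\eta$ has a zero outside the horizon.

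\section{\label{Tc}Critical temperature versus charge and cloud densities}

In this section we find where $T_c$ is positive, how it depends on $a$ and $\ta$, and how it vanishes.

\subsection{\label{region}Allowed region of the parameter space}

We first bound $g$ from below. At $\tau=1$ the function $h$ becomes
\[
h_e=2K\int_z^1\zeta^{n-2}(1-\zeta)d\zeta .
\]
Put $\beta=\max(-\ta,0)$ and define $g_*\geq0$ by $g_*+\beta g_*^2=h_e$. Since $h\geq h_e$, and $g\geq h$ for $\ta\geq0$, we have $g\geq g_*$ at every temperature.

The series of $(1-z)/z=[1-(n-2)\xi]^{-1/(n-2)}-1$ in powers of $\xi$ has positive coefficients. Keeping three terms, and using $(n-2)\xi\leq1$ and then (\ref{range}), we get
\[
\frac{1-z}{z}\geq\xi+\frac{n-1}{2}\xi^2+\frac{(n-1)(2n-3)}{6}\xi^3\geq\xi+\frac{(n-1)(5n-9)}6\xi^3\geq\xi(1+2\beta K\xi^2).
\]
Consequently
\begin{equation}
h_e\geq2K\int_z^1\zeta^{n-1}\xi(\zeta)\left[1+2\beta K\xi(\zeta)^2\right]d\zeta .\label{hlow}
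\end{equation}
We estimate this integral in two ways. Replacing $\xi$ by the smaller function $\xi_n=(1-\zeta^n)/n$ gives $h_e\geq K\xi_n^2+\beta K^2\xi_n^4$. Using instead $\zeta^{n-1}\geq z^2\zeta^{n-3}$ gives $h_e\geq Kz^2\xi^2+\beta K^2z^4\xi^4$. Therefore
\begin{equation}
g\geq g_*\geq K\xi_n^2,\qquad g\geq g_*\geq Kz^2\xi^2 .\label{two}
\end{equation}

In the variable $V=z^{-n}\xi_n$, Hardy's inequality $\int V^2\psi_V^2dV\geq\frac14\int\psi^2dV$ holds with no condition on $\psi$ at $V=0$. With the first bound in (\ref{two}) it gives
\begin{equation}
\int_0^1z^{1-n}g_*\psi_z^2dz\geq\frac K4\int_0^1z^{-n-1}\psi^2dz .\label{hardy}
\end{equation}
The second bound controls $P$, and together they yield
\begin{equation}
I\geq K\Big(\frac14+M-E^2\tau^2\Big)\int_0^1z^{-n-1}\psi^2dz .\label{Ilow}
\end{equation}
If $E^2\leq M+1/4$, then $\Lambda\geq0$ for all $T>0$. Since $\Lambda$ is strictly increasing, it has no zero.

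Conversely, let $E^2>M+1/4$. At $\tau=1$ and small $x=1-z$, the integrand of $I$ is $K[x^2\psi_x^2-(E^2-M)\psi^2]$, with relative corrections $O(x)$ in each term. Take $\psi=x^{-1/2}\sin(\nu\ln x)$ between two consecutive zeros close to $x=0$, where $0<\nu^2<E^2-M-1/4$. This makes $I$ negative, and $I$ remains negative for $\tau$ slightly below one. We have proved our first main result:
\begin{equation}
\boxed{\;T_c>0\quad\Longleftrightarrow\quad\frac{(d-3)^2\rho^2}{a^2}>\frac14+\frac{2m^2}{(d-1)(d-2)}\;}\label{main}
\end{equation}
At fixed $m^2$ the boundary of the allowed region does not depend on the Gauss-Bonnet coupling. For $M>-1/4$ it is the ray
\[
\rho=\rho_c=\frac{aE_c}{d-3},\qquad E_c=\sqrt{M+1/4}.
\]
Beyond this ray, (\ref{Ilow}) also gives $T_c\leq(nr_0/4\pi)(E/E_c)^{1/(n-1)}(1-E_c/E)$. Some lower limit on $\ta$ is needed in (\ref{main}): for $\rho>0$ and fixed $m^2\geq0$, the form $I$ tends to $-\infty$ as $\ta\to-\infty$. The positivity of an extremal problem at its AdS$_2$ threshold has also been proved, for a different black hole, in Ref.~\cite{Einasto}.

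\subsection{\label{back}Backreaction of the electric field}

For $\ta\geq0$ the onset can be located beyond the probe limit. We rescale the matter fields so that $q$ appears only in the metric equation. In the normal state the Maxwell field adds $-n\tau_qz^n\xi$ to $h$, where $\tau_q=\lambda^2/(4q^2K)$, and the temperature becomes $nr_+(1-\tau-\tau_q)/4\pi$. The scalar enters the other equations only at second order, so (\ref{form}) is unchanged, and $\Lambda$ still increases with $T$.

At extremality $\tau+\tau_q=1$, and
\[
h=\tau h_e+4K\tau_q\int_z^1\zeta^{n-1}\xi\,d\zeta\geq2\widetilde K\int_z^1\zeta^{n-1}\xi\,d\zeta,\qquad\widetilde K=K(1+\tau_q).
\]
Also $h\simeq\widetilde K(1-z)^2$ near the horizon. Both halves of the preceding proof thus apply with $\widetilde K$ in place of $K$. The normal state is linearly unstable at some $T>0$ if and only if
\begin{equation}
\lambda_0^2>\widetilde K\Big(m^2+\frac{\widetilde K}{4}\Big),\qquad\widetilde K=K+\frac{\lambda_0^2}{4q^2},\qquad\lambda_0=\frac{2KQ}{a+\sqrt{a^2+KQ^2/q^2}},
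\end{equation}
where $\lambda_0$ is the extremal value of $\lambda$. The limit $q\to\infty$ is (\ref{main}). We now return to this limit.

\subsection{Dependence on the string cloud and on the Gauss-Bonnet coupling}

Suppose first that $m^2<-K/4$. By (\ref{main}) and scaling, $T_c(0,a)$ is a positive multiple of $a^{1/(d-2)}$. Since $T_c(\rho,a)\geq T_c(0,a)$, the critical temperature grows without bound with the cloud density. The example $d=5$, $\Delta=3$, $\ta\geq0$ of Ref.~\cite{Nam} belongs here, because $m^2\leq-3<-3/2$. The negative $\lambda_{\min}^2$ found there for a dense cloud means that $N$ takes negative values. The normal state is then unstable at every charge density, so the transition has not disappeared.

Now let $m^2\geq-K/4$. We fix $T$ and $\rho$ and vary $\kappa=1-\tau$. By (\ref{brane}), $r_+\propto1/\kappa$, so $\lambda\propto\kappa^{n-1}$, and $a$ decreases as $\kappa$ increases. We have
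\[
h-h_e=n\kappa z^{n-1}(1-z),\qquad\kappa\,\partial_\kappa g=\frac{h-h_e}{\sigma},\qquad\sigma=\sqrt{1-4\ta h}.
\]
For $\ta\leq0$, $g$ is concave in $h$, so $\kappa\partial_\kappa g\leq g-g_*$. For $\ta>0$, which requires $n\geq4$, we have $\sigma\geq\sqrt{1-h}\geq z^{n/2}$. Hence $(h-h_e)/\sigma\leq nz^{n/2-1}(1-z)\leq2$. Together with $\ta g^2=(1-\sigma)^2/(4\ta)\geq(1-\sigma)^2$, this gives
\[
\kappa\,\partial_\kappa g=2(h-h_e)+(1-2\sigma)\frac{h-h_e}\sigma\leq2(h-h_e)+2(1-\sigma)^2\leq2(g-g_*).
\]
In both cases $(g-g_*)/\kappa^j$ is nonincreasing for some $j<n-1$. If $k=\kappa/\kappa'<1$, then $g(\kappa)\geq k^jg(\kappa')+(1-k^j)g_*$. By (\ref{hardy}), the form $N$ built from $g_*$ is nonnegative, and so
\[
I_\kappa\geq k^j\left[N_{\kappa'}-k^{2(n-1-j)}\lambda'^2P_{\kappa'}\right].
\]
If $\kappa'$ is a critical point, the right side is positive and the denser cloud is stable at the same temperature. Thus \emph{$T_c$ decreases with $a$, strictly until it vanishes, if and only if $m^2\geq-(d-1)(d-2)/8$.}

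Next we vary $\ta$ at fixed $T$, $\rho$ and $a$. The function $g$ increases with $\ta$. Hence $T_c$, when positive, decreases strictly at fixed $m^2$. The same is true at fixed $\Delta\geq n$, since $m^2$ is then nondecreasing.

For fixed $\Delta<n$ this fails. Suppose that $T_c>0$ at $\ta=1/4$, work at that temperature, and expand in $\delta=\sqrt{1-4\ta}$. From (\ref{brane}),
\[
0\leq1-\frac{g_\delta}{g_0}\leq\min\Big(\delta,\frac{\delta^2}{2\sqrt{1-h}}\Big),\qquad m_\delta^2=m_0^2+2\Delta(n-\Delta)\delta+O(\delta^2).
\]
The forms $(I_\delta-I_0)/\delta$ are therefore uniformly bounded on $X$. On the zero mode $\psi_0$ of $I_0$ they tend, by dominated convergence, to $2\Delta(n-\Delta)\int z^{-n-1}\psi_0^2dz>0$. The form $I_0$ is coercive on the orthogonal complement of $\psi_0$. For $\psi=b\psi_0+\chi$, with $\chi$ in this complement, there are thus constants $c,C>0$ with
\[
I_\delta\geq c\|\chi\|^2+c\,\delta b^2-C\delta\|\chi\|\left(|b|+\|\chi\|\right).
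\]
This is positive for small $\delta$, so $T_c(\ta)<T_c(1/4)$ for $\ta$ just below $1/4$. Thus \emph{at fixed $\Delta$, the Gauss-Bonnet term always lowers $T_c$ if and only if $\Delta\geq d-1$.} The upturn seen in Ref.~\cite{BGKS} occurs for every relevant operator with $\Delta>n/2$ and in every $d\geq5$. The proof also applies at $a=0$.

\subsection{\label{edge}Critical temperature near the threshold}

From now on $M>-1/4$ and $E>E_c$. We use units $r_0=1$ and write
\[
x=r-1,\qquad\eps=r_+-1,\qquad y=x/\eps,\qquad\omega=\sqrt{E^2-E_c^2}.
\]
The letters $c,C$ denote positive constants that are uniform in the limits considered. Since $r^nh=n\int_{r_+}^r(\tilde r^{n-1}-1)d\tilde r$, we have for $\eps<x\leq1$
\begin{equation}
f=K(x^2-\eps^2)[1+O(x)],\qquad\phi_N=KE(x-\eps)[1+O(x)],\label{throat}
\end{equation}
where the brackets are bounded away from zero. Also $T=K\eps[1+O(\eps)]/2\pi$. We define
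\begin{equation}
A=\frac{p}{Kx^2}=(1-y^{-2})[1+O(x)],\qquad B=\frac{r^{n-1}}K\Big(\frac{\phi^2}f-m^2\Big).
\end{equation}
In the normal state $B=E^2(y-1)/(y+1)-M+O(x)$.

In terms of $s=\ln x$, $v=x^{1/2}\eta$ and $w=v/2+x^{-1/2}p\eta'/K$, the linear equation reads
\[
v_s=\frac v2+\frac{w-v/2}{A},\qquad w_s=\frac{v_s}2-\frac{w-v/2}{2}-Bv .
\]
For $2\eps\leq x\leq1$, this is $v_s=w$, $w_s=-\omega^2v$ plus a matrix of size $O(x+1/y)$. We vary the constants by setting
\begin{equation}
\begin{pmatrix}v\\w\end{pmatrix}=\Phi\,\mathbf c,\qquad\Phi=\begin{pmatrix}\cos\omega s&\omega^{-1}\sin\omega s\\-\omega\sin\omega s&\cos\omega s\end{pmatrix}.\label{voc}
\end{equation}

Consider first the solution $\eta_0$ at $\eps=\omega=0$. Here $|\mathbf c_s|\leq Cx(1+s^2)|\mathbf c|$. Hence $\mathbf c$ tends to a nonzero vector $(c_1,c_2)$ as $s\to-\infty$, with error $O(xs^2)$. To find the sign of $c_2$, put $Y=-p\eta_0'/(KV\eta_0)$, where $V=(r^n-1)/n$. The bounds (\ref{two}) give
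\[
\frac{dY}{d\ln V}=-Y+\frac{\phi_N^2/f-m^2}{K}+\frac{KV^2}{r^{2n}g}Y^2\leq\Big(Y-\frac12\Big)^2 .
\]
At infinity $Y\to n\Delta g_\infty/K>1/2$. Integrating inward, we find $Y-1/2\geq1/(C+|\ln V|)$, and in particular $\eta_0>0$. If $c_2$ vanished, we would have $Y=(x/V)(1/2-w/v)=1/2+O(xs^2)$, which contradicts this bound. So $c_2<0$, and there are constants $\gamma,x_*>0$, depending only on $d$, $\ta$ and $m^2$, such that
\begin{equation}
\eta_0=\gamma x^{-1/2}\left[\ln(x_*/x)+o(1)\right]\qquad(x\to0).\label{eta0}
\end{equation}

At fixed $y$ and $\eps,\omega\to0$, the linear equation becomes
\begin{equation}
\left[(y^2-1)H'\right]'+\Big(E_c^2\,\frac{y-1}{y+1}-M\Big)H=0 .\label{lin}
\end{equation}
Its solution regular at $y=1$ is
\[
R=\frac{\pi}{\cosh\pi E_c}\,(y+1)^{-1/2}\,{}_2F_1\Big(\tfrac12+iE_c,\tfrac12-iE_c;1;\frac{y-1}{y+1}\Big).
\]
It is positive, because all terms of the series are positive. The logarithmic connection formula gives, at large $y$,
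\begin{equation}
y^{1/2}R=\ln y-L+o(1),\qquad L=\ln2+2\gamma_E+2\,{\rm Re}\,\frac{\Gamma'}{\Gamma}\Big(\frac12+iE_c\Big),
\end{equation}
where $\gamma_E$ is Euler's constant. A second solution is $G=R\int_y^\infty dy/[(y^2-1)R^2]$. It is positive, diverges at $y=1$, and obeys $y^{1/2}G\to1$.

Now define $T_*=(Kx_*/2\pi)e^{-L-\pi/\omega}$, and let $\omega\to0$ with $T/T_*\to t\in(0,\infty)$. The range of $s$ then has length $\pi/\omega+O(1)$. With $D=1+\min(|s|,\ln y)$ we have $\|\Phi^{\pm1}\|\leq CD$, and therefore
\[
|\mathbf c_s|\leq CD^2e^{-D}|\mathbf c| .
\]
So $\mathbf c$ is uniformly bounded, and its total variation over the region $D\geq D_0$ is $O(D_0^2e^{-D_0})$. By continuous dependence on the parameters, $r^\Delta\eta\to r^\Delta\eta_0$ uniformly for $x$ bounded away from zero, and the derivatives converge locally. Hence, for $D\geq D_0$,
\[
\mathbf c=\gamma(\ln x_*,-1)+O(D_0^2e^{-D_0})+o(1).
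\]
At fixed $y$ we have $s=-\pi/\omega+\ln(tyx_*)-L+o(1)$. By (\ref{voc}), every limit of $\eps^{1/2}\eta$ is then a solution of (\ref{lin}) that behaves as $\gamma y^{-1/2}[\ln(ty)-L+o(1)]$. This fixes the limit:
\begin{equation}
\eps^{1/2}\eta\to\gamma H_t,\qquad H_t=R+G\ln t,\label{match}
\end{equation}
locally in $C^1$ on $y>1$. Moreover $-\omega^{-1}\sin\omega s\geq2D/\pi-C$, so $v\geq1$ wherever $D$ is large enough. Hence there is a fixed $y_1\geq e^5$ such that
\begin{equation}
c\leq x^{1/2}\eta\leq C\ln y\quad(y\geq y_1,\ x\leq1),\qquad c\leq r^\Delta\eta\leq C\quad(x\geq1).\label{etab}
\end{equation}

If $t<1$, then $H_t$ changes sign. So does $\eta$ for small $\omega$, and $T<T_c$. If $t>1$, then $H_t>0$, and (\ref{match}) and (\ref{etab}) give $\eta>0$ for $y\geq2$. Let $\chi$ be the solution that equals one at the horizon. It converges to $R/R(1)$ on $1\leq y\leq2$ and is thus positive there. Since $H_t/R$ is strictly decreasing, $(\eta/\chi)'<0$ at $y=2$. The Wronskian is constant, so the same holds on $1<y\leq2$. Hence $\eta$ has no zero and $T\geq T_c$.

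It follows that $T_c/T_*\to1$. Restoring the units, we obtain
\begin{equation}
T_c=\frac{Kx_*}{4\pi}\Big(\frac aK\Big)^{\frac1{d-2}}\exp\Big[-2\gamma_E-2\,{\rm Re}\frac{\Gamma'}{\Gamma}\Big(\frac12+iE_c\Big)-\frac{\pi a}{(d-3)\sqrt{\rho^2-\rho_c^2}}\Big]\,[1+o(1)]\label{BKT}
\end{equation}
as $\rho\downarrow\rho_c$. The exponent is the one predicted by the matching arguments of Refs.~\cite{Jensen,ILMS,ILM}. At fixed $m^2$, the Gauss-Bonnet coupling enters only through the number $x_*$.

\section{\label{cond}Condensation value and horizon charge}

In this section we study the full equations (\ref{eom}) for $M>-1/4$. We show that an exponentially small condensate carries a finite fraction of the charge.

\subsection{The condensed solution}

Let $0<T<T_c$. The free energy at fixed charge is
\[
\mathcal F[\psi]=\int r^{n-1}(f\psi'^2+m^2\psi^2)dr+\max_{\phi(r_+)=0}\Big\{Q\phi(\infty)-\int r^{n-1}\Big(\frac{\phi'^2}2+\frac{\psi^2\phi^2}f\Big)dr\Big\}.
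\]
The first term is coercive on $X$ by (\ref{hardy}). Since $\phi^2/f\leq C_Tr^{-2}\int r^{n-1}\phi'^2dr$, the second term is a smooth nonnegative function of $\psi\in L^2(r^{n-3}dr)$, a space in which $X$ embeds compactly. So a minimizer exists. It is nonzero, because $\mathcal F=\mathcal F[0]+r_+^nI+O(\|\psi\|^4)$. We may replace it by $|\psi|$, and it then solves (\ref{eom}) with $\psi>0$. Finiteness of $\|\psi\|$ excludes both the logarithm at the horizon and the source at infinity. From $\mathcal F[\psi]\leq\mathcal F[0]$ and (\ref{hardy}) we get, uniformly in $T$,
\begin{equation}
\int r^{n-1}\psi^2dr\leq C .\label{L2}
\end{equation}

Uniqueness is known \cite{Yu} and follows the argument of Brezis and Oswald \cite{BO}. We recall it in a form that will be needed again. For two positive solutions with the same $Q$, put
\begin{equation}
J=p(\psi_2\psi_1'-\psi_1\psi_2')\Big(\frac{\psi_1}{\psi_2}-\frac{\psi_2}{\psi_1}\Big)+\frac{r^{n-1}}2(\phi_2\phi_1'-\phi_1\phi_2')\Big(\frac{\phi_1}{\phi_2}-\frac{\phi_2}{\phi_1}\Big).\label{J}
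\end{equation}
The coupling terms cancel in the derivative, which leaves
\[
J'=p(\psi_1^2+\psi_2^2)\Big[\Big(\ln\frac{\psi_1}{\psi_2}\Big)'\Big]^2+\frac{r^{n-1}}2(\phi_1^2+\phi_2^2)\Big[\Big(\ln\frac{\phi_1}{\phi_2}\Big)'\Big]^2\geq0 .
\]
But $J(r_+)=0$ and $J(\infty)=-Q(\mu_1-\mu_2)^2(\mu_1+\mu_2)/(2\mu_1\mu_2)\leq0$. So $\phi_1\propto\phi_2$. Equal charges give $\phi_1=\phi_2$, and Gauss's law gives $\psi_1=\psi_2$.

The flux $\cE=r^{n-1}\phi'/K$ increases from a horizon value $E_h>0$ to $E$. Thus $(E_h/E)\phi_N\leq\phi<\phi_N$ outside the horizon, and the fraction of the charge behind the horizon is $E_h/E$. In particular, every positive solution has $I[\psi]<0$, so none exists for $T\geq T_c$.

We need three estimates that are uniform as $\eps\to0$. The function $Z=Ax\psi'/\psi$ obeys
\begin{equation}
(xZ)'=-B-Z^2/A,\label{ric}
\end{equation}
with $Z=0$ at the horizon and $|B|\leq C$ for $x\leq1$. Hence $Z\leq C$. If $Z$ were large and negative at some $x\leq1/2$, it would reach $-\infty$ before $2x$, and $\psi$ would vanish. So $|Z|\leq C$, which bounds $x\psi'/\psi$ when $y$ is bounded away from one. Close to $y=1$ the bound follows from $p\psi'=-K\int_{r_+}^rB\psi\,dr$. This proves the Harnack estimate
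\begin{equation}
|x\psi'/\psi|\leq C\qquad(\eps\leq x\leq1/2).\label{harnack}
\end{equation}
Next, Gauss's law and $\phi\leq K\cE\min(x-\eps,1)$ give
\begin{equation}
\cE'/\cE\leq C\psi^2/x\quad(x\leq1),\qquad\cE'/\cE\leq Cr^{n-3}\psi^2\quad(x\geq1).\label{G1}
\end{equation}
Finally, for $x\leq1/8$ we have $\phi\geq c\,\cE(x)x$ on the interval $[2x,4x]$. Integrating Gauss's law over this interval and using (\ref{harnack}), we find
\begin{equation}
\cE\psi^2\leq C\qquad(\eps\leq x\leq1/8).\label{G2}
\end{equation}

\subsection{Scaling limit at the quantum critical point}

Let $\omega\to0$ with $T/T_c\to t\in(0,1)$. Define $\Psi=\sqrt{2/K}\,\psi$ and $u=\phi/(K\eps)$ as functions of $y$, and let $\Psi_h=\Psi(1)$. We will show that they converge to the solution of
\begin{equation}
\left[(y^2-1)\Psi'\right]'+\Big(\frac{u^2}{y^2-1}-M\Big)\Psi=0,\qquad u''=\frac{\Psi^2u}{y^2-1},\label{limit}
\end{equation}
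for which $\Psi$ is positive and regular on $[1,\infty)$ and
\begin{equation}
u(1)=0,\qquad u'(\infty)=E_c,\qquad y^{1/2}\Psi=\cA\left[\ln(ty)-L\right]+o(1).\label{bc}
\end{equation}
The amplitude $\cA>0$ is one of the unknowns.

By (\ref{harnack}) and $0\leq u_y\leq E$, the functions $u$ and $\Psi/\Psi_h$ converge locally uniformly along a subsequence. The limit $\widehat\Psi$ of the latter is a positive regular solution of the first equation in (\ref{limit}). To compare $\psi$ with $\eta$, we use the Wronskian
\begin{equation}
W=p(\psi\eta'-\eta\psi')=\int_r^\infty r^{n-1}\frac{\phi_N^2-\phi^2}{f}\,\psi\eta\,dr ,\label{W}
\end{equation}
which vanishes at infinity because $\Delta>n/2$. By (\ref{etab}), $W\geq0$ for $y\geq y_1$. There the ratio $\theta=\psi/\eta$ decreases to $\Op$, since $\theta'=-W/(p\eta^2)$. In the limit, $\widehat\Psi/H_t$ is nonincreasing, so $\widehat\Psi=O(y^{-1/2}\ln y)$.

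This bounds $\Psi_h$. If $\Psi_h\to\infty$, then (\ref{harnack}) and (\ref{G2}) force $u\to0$. In that case $\widehat\Psi$ is the Legendre function of degree $E_c-1/2$, which behaves as $y^{E_c-1/2}$. This is impossible for $E_c>0$.

We next control the region between the throat and the boundary. Put $\bar y=\min(y,1/\eps)$. For $y\geq y_1$ we have $\psi\leq\theta(y_1)\eta\leq C\Psi_h\eps^{1/2}\eta$, while $\psi\leq C\Psi_h$ for $y\leq y_1$. Inserting this and (\ref{etab}) into (\ref{G1}) gives $E-\cE\leq C\Psi_h^2$ everywhere. For $y\geq y_1$ it gives, in turn,
\begin{equation}
E-\cE\leq C\Psi_h^2\frac{\ln^2\bar y}{\bar y},\qquad\phi_N-\phi\leq C\eps\ln^3\bar y,\qquad\frac{\phi_N^2-\phi^2}{f}\leq\frac{C\ln^3\bar y}{r^2\,\bar y}.\label{tail}
\end{equation}
In (\ref{W}) we may use $\psi\leq\theta(r)\eta$ under the integral, which yields $W\leq C\theta\,r^{n-2-2\Delta}\bar y^{-1}\ln^5\bar y$. By (\ref{etab}), $p\eta^2\geq cx$ for $x\leq1$ and $p\eta^2\geq c\,r^{n+1-2\Delta}$ for $x\geq1$. Integrating $\theta'/\theta$ out to the boundary, we obtain
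\begin{equation}
0\leq\ln\frac{\theta}{\Op}\leq\frac{C\ln^5y}{y}\qquad(y\geq y_1,\ x\leq1).
\end{equation}
Together with (\ref{match}), this shows that along a further subsequence
\begin{equation}
\widehat\Psi=\widehat\cA\,H_t\Big[1+O\Big(\frac{\ln^5y}y\Big)\Big],\qquad\widehat\cA=\lim\sqrt{\frac{2}{K\eps}}\,\frac{\gamma\Op}{\Psi_h}\in(0,\infty).\label{hatA}
\end{equation}

If $\Psi_h\to0$, then $u\to E_c(y-1)$ and $\widehat\Psi\propto R$. This contradicts (\ref{hatA}), because $t\neq1$. So $\Psi_h$ has a positive finite limit along a subsequence. By (\ref{G1}), $\cE$ converges to $u'$ locally uniformly on $[1,\infty)$. By (\ref{tail}) and (\ref{hatA}), the limit solves (\ref{limit}) and (\ref{bc}).

It remains to show that this solution is unique. For any solution, the second equation in (\ref{limit}) gives $u'=E_c+O(y^{-1}\ln^2y)$ and $u=E_cy+O(\ln^3y)$. Apply the variation of constants (\ref{voc}), with $\omega=0$ and $s=\ln y$, to $v=y^{1/2}\Psi$ and $w=v/2+y^{-1/2}(y^2-1)\Psi'$. It gives
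\[
(v,w)=\cA\left(\ln(ty)-L,\,1\right)+O(y^{-1}\ln^6y).
\]
For two solutions with the same $t$, the Wronskian $v_2w_1-v_1w_2$ therefore tends to zero, and $\Psi_1/\Psi_2$ has a positive limit. Also
\[
(u_2u_1'-u_1u_2')\Big(\frac{u_1}{u_2}-\frac{u_2}{u_1}\Big)=O(y^{-1}\ln^6y).
\]
The analogue of (\ref{J}) for (\ref{limit}) is thus nondecreasing and vanishes at both ends, so the two solutions coincide.

Consequently, (\ref{limit}) and (\ref{bc}) have exactly one solution $(\Psi_t,u_t,\cA(t))$ for each $t\in(0,1)$, and the whole family converges to it. Using $K\eps\simeq2\pi T$ in (\ref{hatA}) and restoring $r_0$, we arrive at our second main result:
\begin{equation}
\boxed{\;\frac{\gamma^2\Op^2}{r_0^{2\Delta-1}T_c}\to\pi t\,\cA(t)^2,\qquad\frac{E_h}{E}\to\frac{u_t'(1)}{E_c}\in(0,1)\;}\label{scaling}
\end{equation}
as $\rho\downarrow\rho_c$ at fixed $t=T/T_c$. Both functions of $t$ depend on the model only through $M$. At fixed $M$ they are the same in all dimensions and for all couplings in (\ref{range}).

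Combining (\ref{BKT}) and (\ref{scaling}), the condensate vanishes as $e^{-\pi/2\omega}$, faster than any power of $\rho-\rho_c$. The fraction of the charge that it carries nevertheless has a nonzero limit.

\subsection{Horizon charge at zero temperature}

We now fix $E>E_c$ and let $T\to0$. Suppose that along some sequence $E_h\to E_0$, with $E_0^2>\max(M,0)$. By (\ref{G2}), $\psi(r_+)$ is bounded. Since $\phi\geq(E_h/E)\phi_N$, there are $\nu,x_0>0$ such that $B\geq2\nu-C/y$ for $x\leq x_0$. Equation (\ref{ric}) then gives $Z\leq-2\nu+C(1+\ln y)/y$. For $x_0$ small enough, it follows that $x\psi'/\psi\leq-\nu$ between a fixed value of $y$ and $x=x_0$. Hence $\psi(x_0)\leq C\eps^\nu$.

By Harnack's inequality, $\psi\to0$ locally uniformly on $r>1$. With (\ref{L2}) and (\ref{G1}) this gives $\cE\to E$ for every $r>1$, so $\phi$ tends to the extremal $\phi_N$. A subsequence of $\psi/\psi(2)$ then converges to a positive solution of the extremal linear equation. Such a solution makes $I$ nonnegative at $\tau=1$, contrary to Sect.~\ref{region}. Therefore $\limsup E_h^2\leq\max(M,0)$.

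For $M>0$ we also bound $E_h$ from below. Choose a small fixed $E_1>0$ such that $B\leq-M/2$ wherever $x\leq1$ and $\cE\leq E_1$. We may assume $E_h<E_1$. Let $x_1$ be the smaller of $1/8$ and the point where $\cE=E_1$. Then $\cE(x_1)\geq c$. This is clear if $x_1<1/8$, and it follows from (\ref{L2}) and (\ref{G1}) if $x_1=1/8$. By (\ref{G2}), $\psi(x_1)\leq C$.

On $[\eps,x_1]$ the function $\psi$ is increasing. For $x\geq2\eps$, (\ref{harnack}) gives
\[
p\psi'\geq\frac{KM}2\int_{x/2}^x\psi\,dx\geq c\,x\psi .
\]
So $\psi\leq C(x/x_1)^\nu$ on $[\eps,x_1]$ for some $\nu>0$. Now (\ref{G1}) yields $\ln[\cE(x_1)/E_h]\leq C$, that is, $E_h\geq c$.

We have shown that, for every $\rho>\rho_c$,
\begin{equation}
\boxed{\;\lim_{T\to0}E_h=0\quad(m^2\leq0),\qquad0<\liminf_{T\to0}E_h\leq\limsup_{T\to0}E_h\leq\sqrt M\quad(m^2>0)\;}\label{jump}
\end{equation}
For $\rho\leq\rho_c$ the state is normal and $E_h=E$. The horizon charge density $aE_h/(d-3)$ is therefore discontinuous at the quantum critical point. It drops by at least
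\[
\frac a{d-3}\left[\sqrt{M+1/4}-\sqrt{\max(M,0)}\right].
\]
In the terminology of Refs.~\cite{Huijse,Adam}, the fully fractionalized normal state passes directly to a cohesive state for $m^2\leq0$, and to a partially fractionalized state for $m^2>0$.

\section{Conclusion}

We have determined exactly where the Gauss-Bonnet holographic superconductor with a string cloud has a critical temperature. The boundary of this region is the BF bound of the AdS$_2$ throat, for all $d\geq4$ and all couplings in (\ref{range}). The cloud lowers $T_c$ monotonically precisely for $m^2\geq-(d-1)(d-2)/8$, while for lighter scalars it makes $T_c$ arbitrarily large. At fixed operator dimension, the Gauss-Bonnet term lowers $T_c$ monotonically precisely for $\Delta\geq d-1$. At the threshold $T_c$ vanishes according to (\ref{BKT}), the condensed phase reduces to a single nonlinear problem on the AdS$_2$ black hole, and the zero-temperature horizon charge jumps.

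The constants $\gamma$ and $x_*$ and the function $\cA(t)$ are characterized by differential equations, and we have no closed form for them. The nonlinear results concern homogeneous solutions, with the probe limit taken before $T\to0$. Whether the jump of the horizon charge survives the backreaction of the condensate is left open.

\end{document}
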